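# Navigating Suffix Trees in the Space of a Suffixient Set

Claude

*Autonomous unpublished manuscript*

## Abstract

Becker et al. (ICALP 2026) showed that the suffix tree of a text of length $n$ can be stored in $O(r)$ words on top of an oracle for random access and longest common extensions, where $r$ is the number of runs in the Burrows-Wheeler transform. Their tree can be traversed downwards and along its leaves. It has no parent, suffix link, or lowest common ancestor queries.

We reduce the space and add the missing navigation. Let $\chi\le 2r$ be the size of a smallest suffixient set, a sample of text positions designed for pattern matching. With $\chi\log(n/\chi)+O(\chi+\log n)$ bits on top of the same oracle, we support all the queries of Becker et al., together with parent, lowest common ancestor, suffix links, Weiner links, and the locus of any substring. Each query makes polylogarithmically many oracle calls. Hence, in any space of $\Omega(\chi)$ words, suffix tree navigation is equivalent to random access and longest common extensions, up to polylogarithmic factors in time.

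In $O(r)$ words, the queries of Becker et al. keep their original cost, and each new query makes $O(\log^4 n)$ oracle calls.

## 1 Introduction

Since their introduction by Weiner [23], suffix trees have been a standard tool for string processing. Pattern matching only needs to descend from the root. Many other algorithms, such as those for matching statistics and approximate matching, also climb to parents, follow suffix links, or compute lowest common ancestors.

A plain suffix tree takes $\Theta(n)$ words. Sadakane [20] reduced this to $O(n\log\sigma)$ bits on an alphabet of size $\sigma$, and later work obtained bounds that shrink with the repetitiveness of the text [3, 12, 17]. One measure of repetitiveness is the number $r$ of runs in the Burrows-Wheeler transform (BWT). Another is the size $\chi$ of a smallest *suffixient set* [6, 8] (Definition 4). Every text has $\chi\le 2r$, and some families have $\chi=o(r)$ [11].

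### 1.1 How much must be stored besides the text?

Becker et al. [2] separate the tree from the text. They assume an oracle answering random access and longest common extension (lce) queries in $O(t)$ time. Their main result [2, Theorem 1] adds $O(r)$ words to the oracle and supports descent to a child in $O(t\log r+\log\sigma)$ time, along with several other queries listed below.

Their structure cannot move upwards, and it reaches the locus of a substring only by visiting every node above it. It also depends on two particular path decompositions of the tree, the lexicographically smallest and largest ones. For other decompositions, and for suffixient sets, only pattern matching queries are obtained in [2, 6]. This leads to our question:

> *Is a suffixient set enough to navigate the suffix tree in every direction?*

### 1.2 Our contributions

The answer is yes. Below, $\alpha(u)$ is the string spelled from the root to node $u$. The *locus* of a substring is the highest node $u$ such that the substring is a prefix of $\alpha(u)$.

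**Theorem 1.** *There is a constant $c$ with the following property. Let $T$ be a text of length $n$ over an integer alphabet, with an oracle for random access and lce queries in $O(t)$ time. The suffix tree of $T$ can be represented in*
$$\chi\log(n/\chi)+O(\chi+\log n)\ \text{ bits},$$
*hence in $O(\chi)$ words, on top of the oracle. The representation supports the queries of [2]:*

- *In $O(1)$ time: $\mathit{root}()$; the string depth $\mathit{sdepth}(u)$; the leftmost and rightmost leaves $\mathit{lleaf}(u)$ and $\mathit{rleaf}(u)$; the text position $\mathit{locate}(u)$ of a leaf; a text interval $\mathit{label}(u,v)$ spelling an edge.*
- *In $O(t)$ time: the test $\mathit{ancestor}(u,v)$; the smallest outgoing letter $\mathit{first}(u)$.*
- *In $O(t\log^c n)$ time: $\mathit{child}(u,a)$; the next outgoing letter $\mathit{succ}(u,a)$; the next leaf $\mathit{next}(u)$.*

*It also supports the following new queries in $O(t\log^c n)$ time:*

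- *$\mathit{locus}(i,j)$: the locus of $T[i,j]$. This is a weighted ancestor query.*
- *$\mathit{parent}(u)$, the lowest common ancestor $\mathit{lca}(u,v)$, and the previous leaf $\mathit{prev}(u)$.*
- *$\mathit{slink}(u,k)$: the node reached from $u$ by $k$ suffix links.*
- *$\mathit{wlink}(u,a)$: the locus of $a\cdot\alpha(u)$, if this string occurs.*

The exponent $c$ is large, so Theorem 1 is slower than [2] on *child*, *succ* and *next*. With the space of [2], there is no such loss.

**Theorem 2.** *With $O(r)$ words on top of the oracle, the queries of [2, Theorem 1] can be supported within their original time bounds, and the new queries of Theorem 1 in $O(t\log^4 n)$ time.*

The enlarged set of queries can simulate the oracle, so the hypothesis of Theorem 1 is also necessary.

**Corollary 3.** *Consider a family of texts and a space bound $m=\Omega(\chi)$. The queries of Theorem 1 can be supported in polylogarithmic time and $O(m)$ words in total if and only if random access and lce queries can.*

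For example, a grammar of size $G$ gives such an oracle in $O(G)$ words [5], and therefore a stand-alone suffix tree in $O(G+\chi)$ words.

We also show that $\chi$ is at most three times the size of any Path Decomposition Array of [2] (Lemma 16). Thus each of those arrays is large enough, up to a constant factor, to hold a navigable suffix tree.

Like [2], we do not support queries that involve counting: the $k$-th leaf, the rank of a leaf, subtree sizes, or node depths. We leave these open, as well as whether $O(\log n)$ oracle calls per query suffice in $O(\chi)$ words.

### 1.3 Improvements over related techniques

**Suffixient Arrays and path decompositions.** The searches of [2, 6] follow one occurrence until a mismatch and then switch to another. The number of switches can be as large as the node depth of the pattern. We make it polylogarithmic. A second difficulty is that a suffixient set confirms a branch that the pattern takes, but does not reveal the branches that the pattern passes by. Most of our work goes into finding those.

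**Compressed suffix trees.** Full functionality is known in $O(r\log(n/r))$ words [12] and in space proportional to the CDAWG [3]. Suffix Array queries are known in $O(\delta\log\frac{n\log\sigma}{\delta\log n})$ words, where $\delta$ is the substring complexity [17]. These structures need no oracle and support rank queries. Our bound concerns what must be added to a given oracle. On Fibonacci words, for instance, $\chi=O(1)$ [11], while the three bounds above are $\Omega(\log n)$ words.

**Small indexes on top of the text.** Function inversion [9, 15] yields indexes of sublinear size [1, 7]. Thankachan [22] supports Suffix Array queries in $\tilde O(\tau^3)$ time with $O(n/\tau)$ extra words. At polylogarithmic query time, such bounds save a polylogarithmic factor over $n$, however repetitive the text is.

### 1.4 Overview of our techniques

All queries reduce to finding the lexicographically smallest suffix that starts with a given substring. We do this in three steps.

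**Finding one occurrence.** In Section 3.1 we speed up the search of [6]. A few samples store pointers to heavy paths [21], one for each order of magnitude of the number of occurrences. This grouping is reminiscent of [13]. The search returns an occurrence that depends only on the content of the pattern.

**Anchors.** Synchronizing sets [16] pick positions consistently in equal substrings. Storing them around every sample, at every scale, would cost an extra logarithmic factor. In Section 3.2 we compute them at query time by searching for a few overlapping windows. If the searches often end at the same place, that place defines an anchor. Otherwise they end at many places, and some of these belong to a sparse subset that can afford to store its anchors. No scale calls another scale recursively, which keeps the time polylogarithmic.

**The leftmost leaf.** In Section 3.3 we double the known prefix of the answer by range queries on anchors, in the spirit of [17]. The anchors are computable, so the range structure can be kept implicit by function inversion, as in [1].

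Section 4 proves Theorem 2 without function inversion.

## 2 Preliminaries

The text $T[1,n]$, with $n\ge2$, ends with a unique smallest letter $\$$. We write $[n]=\{1,\dots,n\}$ and use the word RAM with $\Theta(\log n)$-bit words. Queries are deterministic, their bounds are worst-case, and their temporary memory is not counted. Randomness serves only to show that the structures exist, and we do not optimize construction time. "With high probability" means with probability at least $1-n^{-C}$, for a constant $C$ as large as needed.

The oracle returns $T[i]$, the length $\mathrm{rlce}(i,j)$ of the longest common prefix (lcp) of $T[i,n]$ and $T[j,n]$, and the length of the longest common suffix of $T[1,i]$ and $T[1,j]$. A substring is always given by one of its occurrences. Two substrings can then be compared lexicographically or colexicographically in $O(t)$ time.

**Definition 4** ([6, 8]). A string $\alpha$ is *branching* if $\alpha a$ occurs in $T$ for at least two letters $a$. These strings $\alpha a$ are its *extensions*. A set $S\subseteq[n]$ is *suffixient* if every extension of a branching string is a suffix of $T[1,s]$ for some $s\in S$. The minimum size of such a set is $\chi$.

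The branching strings are the labels of the internal nodes, and they include the empty string.

Let $\mathrm{per}(V)$ be the shortest period of $V$. We call $V$ *periodic* if $\mathrm{per}(V)\le |V|/32$, and *aperiodic* otherwise. By the Fine–Wilf theorem [10], if $V$ has periods $p,q$ with $p+q\le|V|$, then it has period $\gcd(p,q)$.

**Lemma 5.** *If $Z$ is a substring of $V$ and $|Z|\ge2\,\mathrm{per}(V)$, then $\mathrm{per}(Z)=\mathrm{per}(V)$.*

*Proof.* The gcd of the two shortest periods is a period of $Z$. It divides $\mathrm{per}(V)\le|Z|$, so it is also a period of $V$. ∎

We use the following standard result on sampling.

**Lemma 6** ([4, 14]). *From $O(k+\log\frac1\varepsilon+\log\frac1\eta)$ random bits one can compute, in time polynomial in $k$, $1/\varepsilon$ and $\log\frac1\eta$, a subset of $[0,2^k-1]$ that meets any fixed set of density at least $\varepsilon$ with probability at least $1-\eta$.*

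A *range query* $(X,Y)$ on a list of text positions takes two strings, each a substring of $T$ or a single letter. It considers the listed positions $x$ such that $X$ is a suffix of $T[1,x-1]$ and $T[x,n]\ge_{\rm lex}Y$. Among these, it returns the one with the smallest $T[x,n]$. In particular, if $XY$ occurs with $Y$ starting at a listed position, the query finds the lexicographically first such occurrence.

**Lemma 7.** *Consider a list of $N\le n^{O(1)}$ positions whose $k$-th entry can be computed from $k$ in time $t'\ge t$. For every $\zeta\ge1$, a structure of $O(N/\zeta+1)$ words answers range queries in $t'(\zeta\log n)^{O(1)}$ time.*

This is the technique of Aronov et al. [1]. Appendix A proves it in the form we need.

## 3 Suffix trees from suffixient sets

Fix a suffixient set $S$, whose elements we call *samples*, and a parameter $\tau\in[n]$. We use three abbreviations:

- a quantity is *small* if it is $(\tau\log n)^{O(1)}$;
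- a computation is *cheap* if it takes $t(\tau\log n)^{O(1)}$ time;
- a structure is *light* if it takes $O(|S|/\tau+1)$ words.

We assume that the $k$-th sample can be retrieved cheaply. We will show that a light structure then supports all queries cheaply.

### 3.1 Finding one occurrence

A pattern $P$ of length $O(n)$ is *accessible* if any letter of $P$, and $\mathrm{lcp}(P,T[i,n])$ for any $i$, can be computed cheaply. A constant number of oracle calls suffices when $P$ is a substring, a letter followed by a substring, or a periodic continuation of a substring. Let $P^*$ be the longest prefix of $P$ that occurs in $T$.

**Lemma 8.** *There are a light structure and a set of $O(|S|)$ positions, called* sites, *with the following property. Given an accessible $P$, we can cheaply compute an occurrence of $P^*$ and, if $P^*$ is nonempty, a site inside that occurrence. The output depends only on the string $P$.*

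*Proof.* We build the structure of Lemma 7 on $S$, with $\zeta=\tau$.

**The walk.** A *state* is a pair $(j,q)$ such that $P[1,j]$ is a suffix of $T[1,q]$. Its *depth* is $j$. In state $(j,q)$ we compute $e=\mathrm{lcp}(P,T[q-j+1,n])\ge j$. If $e<|P|$, the range query $(P[1,e],P[e+1])$ looks for a sample $s$ such that $P[1,e+1]$ is a suffix of $T[1,s]$. If it finds one, we *arrive* at the state $(e+1,s)$. If it does not, or if $e=|P|$, we output the current occurrence of $P[1,e]$ and the position $q$. The walk starts with the range query for $e=0$.

The output is correct. Indeed, if $P[1,e+1]$ occurs, then the current occurrence of $P[1,e]$ is followed by a different letter. So $P[1,e]$ is branching and the range query succeeds. We now add two shortcuts.

**Guides.** Some samples, chosen below, are *marked*. Let $\mathrm{occ}(x)$ be the number of occurrences of $x$. For a marked $s$, group the nonempty suffixes $x$ of $T[1,s]$ by $\lfloor\log_{4/3}\mathrm{occ}(x)\rfloor$. There are $O(\log n)$ groups, each an interval of lengths.

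Take the longest string $x'$ of a group, and repeatedly append the most frequent next letter until $\$$ is reached. The result is a suffix $x'\cdot T[q+1,n]$ of $T$. We store the interval of lengths and the position $q$, which is the *guide* of the group. The sites are the samples and the guides.

On arriving at $(j,s)$ with $s$ marked, we move to $(j,q)$, where $q$ is the guide of the group of $x=P[1,j]$. At the next arrival, the matched prefix is $x\beta a$, where $\beta$ follows the guide and the letter $a$ leaves it. Hence $\mathrm{occ}(x'\beta a)\le\mathrm{occ}(x')/2$. Only $\mathrm{occ}(x)-\mathrm{occ}(x')$ occurrences of $x$ fail to extend leftwards to $x'$, and $\mathrm{occ}(x')\ge\frac34\mathrm{occ}(x)$. Therefore
$$\mathrm{occ}(x\beta a)\le \mathrm{occ}(x)-\tfrac12\mathrm{occ}(x')\le\tfrac58\,\mathrm{occ}(x).$$
So a walk has $O(\log n)$ arrivals at marked samples.

**Phases and skips.** We divide the arrivals into *phases*. A phase whose first arrival has depth $j_0$ ends with its first arrival at a marked sample, or just before the first arrival deeper than $3j_0/2$, whichever comes first. There are $O(\log n)$ phases.

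An arrival $(d',s)$ is a *repeat* if its phase has an earlier arrival $(d,s)$. Then $P[1,d]$ is a suffix of $P[1,d']$. So $d'-d\le j_0/2$ is a period of $P[1,d']$, and hence of $P[1,j_0]$. Let $g$ be the gcd of all such differences seen so far in the phase. By Fine–Wilf, $g$ is a period of $P[1,j_0]$.

Once $g$ is defined, every arrival at an unmarked sample is followed by a *skip*. For each arrival $(d,s)$ of the phase, consider the states $(d^*,s)$ such that
$$d^*\ge d,\qquad d^*\equiv d \pmod g,\qquad P[1,d^*]\text{ has period }g.$$
We move to the deepest of all these states, if it is deeper than the current one. Ties go to the earliest arrival. For a fixed $(d,s)$, the valid values $d^*$ form an initial segment of $d,d+g,\dots$, so binary search finds the largest.

We claim that every repeat after the first changes $g$. Suppose that $(d',s)$ repeats $(d,s)$ and that the current $g$ divides $d'-d$. The string $P[1,d']$ has period $d'-d\le j_0$, and its prefix $P[1,j_0]$ has period $g$. So $P[1,d']$ has period $g$. Then $(d',s)$ was available in the preceding skip, which is impossible because an arrival strictly increases the depth.

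Each change at least halves $g$, so a phase has $O(\log n)$ repeats.

**Choosing the marks.** Until it meets a marked sample, a phase is determined by $P^*$ and $j_0$. There are at most $n^3$ such pairs. For each pair, run the phase with no marks, and record its first $K=\lceil\tau\log^2n\rceil$ distinct samples if it has that many.

Mark each sample independently with probability $\min(1,C\log n/K)$, for a large constant $C$. With high probability, every recorded set contains a mark. By Markov's inequality, we can fix such an outcome with $O(|S|\log n/K)$ marks. The marks and guides then take $O(|S|/\tau)$ words.

Every phase now has $O(K+\log n)$ arrivals, so the walk is cheap. Every decision depends only on the string $P$. ∎

### 3.2 Anchors

A set $A$ of positions, called *anchors*, *synchronizes* a substring $W$ if there is an offset $o\in[0,|W|-1]$ such that $i+o\in A$ whenever $W$ occurs at $i$.

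From now on, $h$ ranges over the powers of two up to $n$. A substring $W$ is *$h$-good* if $|W|=5h$ and its *core* $W[2h+1,3h]$ is aperiodic. We start with a minimizer construction in the style of [16]. It is too large to store in full.

**Lemma 9.** *There is a random set $R_h\subseteq[n]$ such that:*

1. *$R_h$ synchronizes $W[h+1,4h]$, and hence $W$, for every $h$-good $W$;*
2. *each position belongs to $R_h$ with probability $O(1/h)$;*
3. *with high probability, every interval of $h$ positions contains $O(\log n)$ elements of $R_h$.*

*Proof.* Call a substring of length $2h$ *eligible* if its shortest period exceeds $h/32$. Give the distinct eligible strings independent uniform priorities in $[0,1]$. Consider any occurrence of a string of length $3h$ whose middle third is aperiodic. Its $h+1$ substrings of length $2h$ contain that middle third, so they are eligible. Put into $R_h$ the start of the leftmost one of minimum priority. This gives (1).

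Let $k=\lfloor h/32\rfloor+1$. Eligible strings that start within $k$ consecutive positions are distinct. If $x\in R_h$, then the string at $x$ has minimum priority among $k$ eligible strings, starting either in $[x-k+1,x]$ or in $[x,x+k-1]$. This has probability at most $2/k$, which gives (2).

With high probability, every chosen string has priority at most $C\log n/k$, for a large constant $C$. By a Chernoff bound, with high probability any $k$ consecutive positions start $O(\log n)$ eligible strings of such low priority. This gives (3). ∎

The next lemma is the main step.

**Lemma 10.** *A light structure defines sets $B_h$ such that $B_h$ synchronizes every $h$-good string. For any interval $I$ of length $O(h)$, the set $B_h\cap I$ has small size and can be listed cheaply.*

*Proof.* Let $K=\lceil\tau\log^3n\rceil$, and fix sets $R_h$ satisfying Lemma 9(3). *Flag* each site independently with probability $\rho=\min(1,C\log n/K)$. A flagged site $q$ stores $R_h\cap[q-4h,q+4h]$ for every $h$, in $O(\log^2n)$ words. The expected space is $O(|S|/\tau)$.

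**Proposals.** Apply Lemma 8 to a window $T[k,k+4h-1]$. It returns an occurrence $T[k',k'+4h-1]$ and a site $q$ inside it. The window *proposes* the position $k+(q-k')$. If $q$ is flagged, the window also proposes $k+(x-k')$ for every $x\in R_h\cap[k',k'+4h-1]$.

A window makes $O(\log n)$ proposals, all inside itself. Their offsets in the window depend only on its content.

**A frequently proposed offset.** Let $W$ be $h$-good. Consider its $h$ windows $W[u+1,u+4h]$, for $0\le u<h$. Each contains $W[h+1,4h]$. Let $q_u$ be the site returned for window $u$, and note that it does not depend on the flags. We claim that, with high probability, some offset of $W$ is proposed by $\Omega(h/K)$ of these windows.

*(i) Some site $q$ equals $q_u$ for at least $h/K$ values of $u$.* For each such $u$, the returned occurrence contains a copy of the core that starts within distance $4h$ of $q$. Occurrences of the core are more than $h/32$ apart, so there are $O(1)$ possible starts. Thus one start $z$ is shared by $\Omega(h/K)$ windows. All of them propose the offset $2h+q-z$ of $W$.

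*(ii) Every site equals $q_u$ for fewer than $h/K$ values of $u$.* The number of windows whose site is flagged is a sum of independent variables, one per site, each at most $h/K$. Its mean is $\rho h$. By a Chernoff bound, it is at least $\rho h/2=\Omega(h/K)$ with high probability. All these windows propose the offset at which $R_h$ synchronizes $W[h+1,4h]$.

There are $O(n\log n)$ pairs $(h,W)$. So we can fix flags for which the structure is light and the claim holds for every pair.

**Choosing the windows.** Consider an occurrence of an $h$-good $W$ at position $i$. Take the residues $(i+u)\bmod h$ of the windows that propose the offset given by the claim. They form a subset of $\mathbb Z_h$ of density $\Omega(1/K)$. Its preimage in $[0,2^{\lceil\log n\rceil}-1]$ has the same density.

There are at most $n^2$ such preimages. By Lemma 6 with $\eta=n^{-3}$, one set $U$ of small size meets all of them. We store its seed in $O(1)$ words.

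Let $B_h$ consist of the proposals of the length-$4h$ windows whose start is congruent modulo $h$ to an element of $U$. In every occurrence of $W$, one of these windows proposes the chosen offset. So $B_h$ synchronizes $W$. Only $O(|U|)$ of these windows meet $I$, which proves the last statement. ∎

These anchors also reveal periods.

**Lemma 11.** *We can cheaply decide whether a substring $V$ is periodic and, if it is, compute $\mathrm{per}(V)$.*

*Proof.* Let $V$ occur at $i$. For every $h$, list $B_h\cap[i,i+6h]$. Test each positive difference $d\le|V|/32$ of two listed positions for being a period of $V$, using one lce query. Return the smallest $d$ that passes, if any.

Suppose that $p=\mathrm{per}(V)\le|V|/32$, and take $h$ with $2p\le h<4p$. Since $5h+p\le|V|$, the string $V[1,5h]$ occurs at both $i$ and $i+p$. By Lemma 5, its core has shortest period $p>h/32$, so it is $h$-good. Hence $p$ is one of the tested differences. ∎

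To synchronize all aperiodic strings, we add the places where a period breaks. Suppose that a *block* $T[kh+1,kh+h]$ is periodic, with shortest period $p$. Its *run* is the maximal interval around it on which $T$ has period $p$. Let $E_h$ be the set of endpoints of these runs.

**Lemma 12.** *If $B$ synchronizes every $h$-good string, then $B\cup E_h$ synchronizes every aperiodic substring $W$ with $|W|\ge8h$. An interval of length $O(h)$ contains $O(1)$ elements of $E_h$, and they can be listed cheaply.*

*Proof.* Remove $2h$ letters from each end of $W$ to obtain $W'$. If $W'$ has an aperiodic substring of length $h$, then $W$ contains an $h$-good string, and we are done.

Otherwise $h\ge32$, and consecutive length-$h$ substrings of $W'$ have the same shortest period, by Lemma 5 applied to their overlap. So $W'$ has this period $p\le h/32$. The aperiodic string $W$ does not have period $p$. Hence the period of $W'$ breaks inside $W$, on the left or on the right. Every occurrence of $W'$ contains a block, and the run of that block has an endpoint at this break. The offset of the endpoint depends only on $W$.

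By Lemma 5, the first and last complete blocks of a run define that same run. So the endpoints in an interval of length $O(h)$ come from $O(1)$ nearby blocks. We find them with Lemma 11 and two lce queries per block. ∎

Set $A_1=[n]$, and $A_h=B_h\cup E_h$ for $h\ge2$. Let $h(w)$ be the largest power of two not exceeding $\max(1,w/8)$. We have shown:

$$\text{every aperiodic substring of length } w \text{ is synchronized by } A_{h(w)},\ \text{ and } w<16\,h(w). \tag{1}$$

### 3.3 The leftmost leaf

Form the list of all positions in $A_h\cap[s-32h,s]$, over all $s\in S$ and all $h$. Pad each of these sets with copies of $s$ to a common small size $Q$. The list has $O(|S|Q\log n)$ entries. Each entry is cheaply computable from its index, by Lemmas 10 and 12. So Lemma 7, with $\zeta=\tau Q\log n$, gives a light structure with cheap range queries on this list.

For a substring $y$, let $\mu(y)$ be the lexicographically smallest suffix of $T$ that starts with $y$. Note that $\mu(z)=\mu(y)$ for every prefix $z$ of $\mu(y)$ with $|z|\ge|y|$.

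**Lemma 13.** *Let $y$ be a substring whose suffix $W$ of length $w$ is aperiodic. Given $y$ and $w$, we can cheaply find an occurrence of the prefix $z$ of $\mu(y)$ of length $\min(|y|+w,|\mu(y)|)$.*

*Proof.* Let $y=T[i,j]$ and $h=h(w)$. For every $x\in A_h\cap[j-w+1,j]$, make the range query $(T[i,x-1],T[x,j])$. Keep the answers that give an occurrence of $y$, and add the occurrence at $i$. Among these candidates, return the one that starts the smallest suffix.

No candidate starts a suffix smaller than $\mu(y)$. So it suffices to find a candidate whose suffix is no larger than some suffix starting with $z$.

If no prefix $z[1,e]$ with $|y|\le e<|z|$ is branching, then every occurrence of $y$ extends to $z$, and we are done. Otherwise take the largest such $e$. The extension $z[1,e+1]$ has an occurrence that starts at some $i'$ and ends at a sample $s$. By the maximality of $e$, this occurrence extends to $z$.

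Since $e<|y|+w$, the copy of $W$ that ends at $i'+|y|-1$ lies in $[s-2w,s]\subseteq[s-32h,s]$. By (1), this copy and $T[j-w+1,j]$ contain anchors at the same offset. The former anchor is in our list, and we made a query from the latter. That query gives a candidate whose suffix is no larger than $T[i',n]$. ∎

**Lemma 14.** *Given a nonempty substring $y$, we can cheaply find the smallest and the largest suffix of $T$ that start with $y$.*

*Proof.* Let $\mu=\mu(y)$. We replace $y$ by longer and longer prefixes of $\mu$, and stop as soon as one ends with $\$$. Each round begins with Lemma 11.

If $y$ is aperiodic, Lemma 13 with $w=|y|$ doubles its length or reaches $\$$.

Suppose that $y$ is periodic, with shortest period $p$. Let $\hat y$ be its continuation with period $p$ to length $n$, and let $\lambda=\mathrm{lcp}(\mu,\hat y)$. We have $32p\le\lambda<|\mu|$, because $\hat y$ contains no $\$$. By Lemma 5, every length-$2p$ substring of $\hat y$ has shortest period $p$, and so is aperiodic. We compute a prefix $y'$ of $\mu$ with
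$$\lambda<|y'|\le\lambda+2p .$$

First apply Lemma 13 with $w=2p$. If the result does not have period $p$, it is the required $y'$.

Otherwise $\lambda\ge|y|+2p$. If $\mu[\lambda+1]<\hat y[\lambda+1]$, then deleting the first $p$ letters of $\mu$ would give a smaller suffix that still starts with $y$. So $\mu[\lambda+1]>\hat y[\lambda+1]$. By the minimality of $\mu$, the string $\hat y[1,\lambda+1]$ does not occur. Thus Lemma 8 applied to $\hat y$ returns $\mu[1,\lambda]$. One more application of Lemma 13 with $w=2p$ gives $y'$.

The string $y'$ is aperiodic. Otherwise $\mathrm{per}(y')\le(\lambda+2p)/32\le\lambda/2$, and Lemma 5 gives $\mathrm{per}(y')=\mathrm{per}(\mu[1,\lambda])=p$. This contradicts $|y'|>\lambda$.

So every two rounds at least double the length, and there are $O(\log n)$ rounds.

We used that $\$$ is unique, but not that it is smallest. To find the largest suffix, we keep a second copy of the range structures for the reversed alphabet order. ∎

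### 3.4 Suffix tree operations

**Node representation.** We represent $u$ by $(i_{\min},i_{\max},\ell)$. Here $\ell=|\alpha(u)|$, and $i_{\min}$ and $i_{\max}$ are the starts of the smallest and largest suffixes prefixed by $\alpha(u)$. These are three of the five fields used in [2]. The leaf of position $i$ is $(i,i,n-i+1)$, and the root is stored explicitly.

**Immediate queries.** The triple gives *sdepth*, *locate*, *lleaf* and *rleaf*. For an internal node, $\mathit{first}(u)=T[i_{\min}+\ell]$. Let $v=(i'_{\min},i'_{\max},\ell')$. An edge $(u,v)$ spells $T[i'_{\min}+\ell,\,i'_{\min}+\ell'-1]$. Node $u$ is an ancestor of $v$ exactly when $\ell\le\min(\ell',\mathrm{rlce}(i_{\min},i'_{\min}))$.

**Locus.** The locus of the empty string is the root. For any other substring, Lemma 14 gives $i_{\min}$ and $i_{\max}$, and then $\ell=\mathrm{rlce}(i_{\min},i_{\max})$.

**Lowest common ancestor and links.** The node $\mathit{lca}(u,v)$ is the locus of the longest common prefix of $\alpha(u)$ and $\alpha(v)$. The node $\mathit{slink}(u,k)$ is the locus of $T[i_{\min}+k,\,i_{\min}+\ell-1]$. For $\mathit{wlink}(u,a)$, we look for an occurrence of $a\cdot\alpha(u)$ with Lemma 8 and take its locus.

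**Child and successor letter.** For an internal node $u$, every extension of $\alpha(u)$ has an occurrence ending at a sample. So the range query $(\alpha(u),a)$ on $S$ finds the smallest outgoing letter $a'\ge a$, together with an occurrence of $\alpha(u)a'$. If $a'=a$, the locus of that occurrence is $\mathit{child}(u,a)$. The same query with $a+1$ gives $\mathit{succ}(u,a)$.

**Next and previous leaf.** Suppose that $T[i,n]$ is not the largest suffix. Using binary search and Lemma 14, find its longest prefix $\beta$ such that $T[i,n]$ is not the largest suffix starting with $\beta$. Then $\beta$ is branching and has an outgoing letter larger than $T[i+|\beta|]$. If $a$ is the smallest such letter, the next leaf is that of $\mu(\beta a)$. The query *prev* is symmetric.

**Parent.** Compute the lcp of $\mathit{lleaf}(u)$ with the leaf before it, and the lcp of $\mathit{rleaf}(u)$ with the leaf after it, ignoring a missing neighbor. The larger value $d$ is the string depth of the parent. So the parent is the locus of $\alpha(u)[1,d]$.

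**Putting everything together.** We have built a constant number of light structures. Each one calls only earlier ones, a small number of times. This proves the following.

**Theorem 15.** *Let $S$ be a suffixient set whose $k$-th element can be retrieved cheaply, and let $\tau\in[n]$. With $O(|S|/\tau+1)$ words on top of $S$ and the oracle, all queries of Theorem 1 take $t(\tau\log n)^{O(1)}$ time. Those listed there with time $O(1)$ or $O(t)$ keep these bounds.*

*Proof of Theorem 1.* Store a smallest suffixient set in Elias–Fano form, in $\chi\log(n/\chi)+O(\chi+\log n)$ bits. Apply Theorem 15 with $\tau=\lceil\log n\rceil$, which adds $O(\chi+\log n)$ bits. ∎

*Proof of Corollary 3.* One direction is Theorem 1. Conversely, $\mathrm{rlce}(i,j)$ is the string depth of the lowest common ancestor of $\mathit{locus}(i,n)$ and $\mathit{locus}(j,n)$. Leftward extensions follow by binary search. The letter $T[i]$ is determined by the position of the leftmost leaf of $\mathit{locus}(i,i)$. We store this correspondence in a table with one entry per distinct letter, hence with at most $\chi$ entries. ∎

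### 3.5 Arbitrary path decompositions

For a permutation $\pi$ of $[n]$, let $\mathrm{LPF}_\pi[i]$ be the maximum of $\mathrm{rlce}(i,j)$ over all $j$ with $\pi(j)<\pi(i)$, or $0$ if there is no such $j$. The Path Decomposition Array of [2] stores the set $\mathrm{PDA}_\pi=\{i+\mathrm{LPF}_\pi[i] : i\in[n]\}$. By the next lemma, Theorem 1 holds in $O(|\mathrm{PDA}_\pi|)$ words for every $\pi$.

**Lemma 16.** *For every permutation $\pi$, we have $\chi\le3\,|\mathrm{PDA}_\pi|$.*

*Proof.* Let $D=\mathrm{PDA}_\pi$. Call an extension *covered* if it is a suffix of $T[1,s]$ for some $s\in D$. Let $\alpha$ be branching, and let $i$ be the occurrence of an extension $\alpha a$ that minimizes $\pi$. Unless $i$ also minimizes $\pi$ among the occurrences of $\alpha$, we have $\mathrm{LPF}_\pi[i]=|\alpha|$, and $\alpha a$ is covered. So $\alpha$ has at most one uncovered extension.

Classify the branching strings $\alpha$ by the set $\{s\in D:\alpha\text{ is a suffix of }T[1,s-1]\}$. These sets are nonempty, and any two are nested or disjoint. So there are fewer than $2|D|$ classes.

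The strings of one class are suffixes of one another, and their covered extensions use the same letters. If $\alpha a$ is uncovered, then $a$ also gives an uncovered extension of the shortest string in the class. So all uncovered extensions in a class end with the same letter, and are suffixes of the longest one. Adding one position per class makes $D$ suffixient. ∎

## 4 Faster queries in $O(r)$ words

We now prove Theorem 2. The main task is to compute $\mu(P)$, for a substring $P$ of length $m$, in $O(t\log^4n)$ time.

**Switches.** Call $j\in[m]$ a *switch* if $P[1,j-1]\,a$ occurs for some letter $a<P[j]$. Let $D=\mathrm{PDA}_\pi$, where $\pi$ is the lexicographic rank of the suffixes. Becker et al. [2] prove that $|D|\le r$, and that the same bound holds for the reversed order.

At a switch $j$, the suffix $\mu(P[1,j])$ shares exactly $j-1$ letters with its lexicographic predecessor. So it starts at $s-j+1$ for some $s\in D$, which we call the sample of $j$. As in [2], we find $s$ in $O(t\log n)$ time. We binary search for $P[1,j]$ in the colexicographically sorted set $D$, and take a range minimum over the ranks.

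Let $e=\mathrm{lcp}(P,\mu(P[1,j]))$. If $e=m$, we have found $\mu(P)$. Otherwise $e+1$ is the next switch, and we *arrive* there, at its sample. The walk starts from the smallest suffix of $T$. It can be resumed from any switch, and we speed it up by finding deep switches.

**Phases and skips.** We define phases and skips as in Lemma 8, with one change. Each $s\in D$ stores the length $\mathrm{cap}(s)$ of the longest suffix $\beta a$ of $T[1,s]$ such that $\beta a'$ occurs for some $a'<a$. A skip considers only states $(d^*,s)$ with $d^*\le\mathrm{cap}(s)$. Such a depth $d^*$ is a switch, and we resume the walk from it. Every arrival respects the cap of its sample, so a phase still has $O(\log n)$ repeats.

For a given arrival $(d,s)$ and a given $g$, the largest $d^*$ takes $O(1)$ oracle calls to compute. It is the largest member of $d,d+g,\dots$, if any, that does not exceed three lengths: $\mathrm{cap}(s)$, the longest prefix of $P$ with period $g$, and the longest suffix of $T[1,s]$ with period $g$. We recompute it only when $g$ changes.

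**Data structure.** In this section let $A_1=[n]$, and $A_h=R_h\cup E_h$ for $h\ge2$. Property (1) holds by Lemmas 9 and 12. For $s\in D$, let
$$N(s)=\bigcup_h\big(A_h\cap[s-32h,s]\big).$$
By Lemma 9 and Markov's inequality, we can fix the sets $R_h$ so that $|N(s)|=O(\log^2n)$ for every $s$ and $\sum_{s\in D}|N(s)|=O(r\log n)$.

Mark each sample with probability $\min(1,C/\log n)$. As in Lemma 8, with high probability every phase then has $O(\log^2n)$ arrivals. A marked sample $s$ stores two kinds of data.

1. It stores $N(s)$.
2. For each $h\le s$, it stores $p=\mathrm{per}(T[s-h+1,s])$. Let $F$ be the two-sided infinite string of period $p$ that agrees with $T$ on $[s-p+1,s]$. The sample also stores the largest $\lambda$ such that $F[x-\lambda,x-1]\,a$ occurs in $T$ for some $x$ and some $a<F[x]$, together with $x\bmod p$, if there is such a $\lambda$.

The expected total is $O(r)$ words. We fix marks that meet both this bound and the bound on arrivals.

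Sort the stored anchors by their left contexts and by their right contexts, and build a wavelet tree [19] on the two orders. In $O(r)$ words and $O(t\log n)$ time, it answers *predecessor queries* $(X,Y)$. Such a query returns the stored anchor $x$ with the largest $T[x,n]<_{\rm lex}Y$, among those preceded by $X$.

**Jumps.** On arriving at a switch $j$ with a marked sample $s$, we try two jumps. We then resume from the deepest switch known.

*Anchor jump.* For every $x\in N(s)$ with $x>s-j$, let $o=x-(s-j+1)$ and make the predecessor query $(P[1,o],P[o+1,m])$. An answer gives a suffix of $T$ smaller than $P$, and the depth of their first mismatch is a switch. These queries take $O(t\log^3n)$ time in total. They guarantee the following.

> (∗) If the length-$w$ suffix $W$ of $P[1,j]$ is aperiodic, then the next marked arrival is deeper than $j+w$, or is at the last switch of $P$.

To see this, let $j'\in(j,j+w]$ be a switch, other than the last, with a marked sample $s'$. The suffix $\mu(P[1,j'])$ is smaller than $P$ and shares at least $j'$ letters with it. Its copy of $W$ lies in $[s'-2w,s']$. By (1), this copy and the copy ending at $s$ have stored anchors at the same offset. The query for that offset returns a suffix sharing at least $j'$ letters with $P$. So we resume beyond $j'$.

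*Periodic jump.* Suppose that $P[1,j]$ is periodic. By Lemma 5, its shortest period $p$ is the value stored for the largest $h\le j$, so one oracle call detects this case. Take the stored $\lambda$ and $x$, which exist because $j$ is a switch. Let $\Lambda\ge j$ be the length of the longest prefix of $P$ with period $p$. Then $P[k]=F[s-j+k]$ for all $k\le\Lambda$.

Let $e$ be the largest integer such that
$$e\le\min(\Lambda,\lambda+1)\qquad\text{and}\qquad s-j+e\equiv x\pmod p.$$
By the maximality of $\lambda$, every switch up to $\Lambda$ is at most $\lambda+1$, and is therefore less than $e+p$. In particular $e>j-p\ge1$. Moreover $P[1,e-1]$ is a suffix of $F[x-\lambda,x-1]$ and $P[e]=F[x]$. So $e$ is a switch, and it is the target of this jump.

**Complexity.** Let $j_1<j_2<j_3<j_4$ be the depths of consecutive marked arrivals, none at the last switch. We claim that $j_4>2j_1$. If $P[1,j_1]$ is aperiodic, this follows from (∗).

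Otherwise take $p$, $\Lambda$ and $e$ from the periodic jump at $j_1$, so that $j_2>e$. If $j_2\le\Lambda$, then the length-$2p$ suffix of $P[1,j_2]$ is aperiodic, and (∗) gives $j_3>e+p$. In either case $j_3>\Lambda$, so $P[1,j_3]$ does not have period $p$. If $j_3>2j_1$, we are done. If not, $P[1,j_3]$ is aperiodic, since otherwise Lemma 5 would force its shortest period to be $p$. Then (∗) gives $j_4>2j_3$, proving the claim.

Thus there are $O(\log n)$ marked arrivals and $O(\log n)$ phases. A phase has $O(\log^2n)$ arrivals, each costing $O(t\log n)$ time. Its skips consider each arrival with $O(\log n)$ values of $g$, and its jumps cost $O(t\log^3n)$. The total is $O(t\log^4n)$.

**Putting everything together.** A second copy for the reversed alphabet order finds the largest suffix. This gives *locus* in $O(t\log^4n)$ time, and hence *lca* and *slink* as in Section 3.4. The $r$-index [12] finds the lexicographic neighbors of a suffix in $O(r)$ words and $O(\log n)$ time. This gives *prev*, and then *parent* with one *locus* query.

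At the root, $\mathit{wlink}(u,a)$ is $\mathit{child}(u,a)$. At any other node, consider the smallest suffix that starts with $\alpha(u)$ and is preceded by $a$. It is either the leftmost leaf of $u$, or the first suffix of a BWT run of $a$'s [12]. We find it by binary search among the stored first suffixes of those runs, and finish with one *locus* query.

Finally, we keep the structure of [2] alongside ours. Its node representation is our triple together with the colexicographic range of $\alpha(u)$ among its $O(r)$ samples. Binary search finds that range in $O(t\log n)$ time. So the nodes we return can be passed to the queries of [2], which keep their cost. This proves Theorem 2. ∎

## A Searching in implicit lists

This appendix proves Lemma 7 by known methods: the inversion tables of Hellman [15] and Fiat and Naor [9], applied to range searching as in [1]. Sharper inversion trade-offs exist [18], but we do not need them.

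**Lemma 17.** *Let $N\le n^{O(1)}$ be a power of two, and let $f:[N]\to[N]$ have at most $b$ preimages per value. A structure of $O(N\log N/b+1)$ words lists $f^{-1}(y)$, for any $y$, with $(b\log N)^{O(1)}$ evaluations of $f$ and further steps.*

*Proof.* Let $M=\lfloor N/(2(b+1)^3)\rfloor$. If $M<b$, then $N=O(b^4)$, and we scan the domain.

Otherwise identify $[N]$ with the field of size $N$. A *table* is built from a random polynomial $\psi$ of degree less than $2b$, whose values are $2b$-wise independent, and from $M$ independent uniform starting points. A starting point $x_0$ defines a chain $x_0,\dots,x_b$ by $x_{k+1}=\psi(f(x_k))$. A chain is *clean* if its $f$-values are distinct and appear on no other chain. The table stores $\psi$ and the sorted pairs $(x_b,x_0)$ of the clean chains, in $O(M)$ words. The stored endpoints $x_b$ are distinct.

Given $y$, compute $z_1=\psi(y)$ and $z_{k+1}=\psi(f(z_k))$, up to $z_b$. Replay every stored chain that ends in some $z_k$, and report its elements with value $y$. This takes $O(b^2)$ evaluations. It finds every preimage that is *covered*, meaning that it is $x_k$, with $k<b$, on a clean chain.

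Fix an element $x$, a chain, and an index $k<b$. At least $(N-b^2)^b\ge N^b/2$ sequences $x_0,\dots,x_b$ have $x_k=x$ and distinct $f$-values. The chain equals each of them with probability $N^{-(b+1)}$.

Condition on one such sequence. At most $(b+1)b$ elements share an $f$-value with it. The first such element on another chain is either its starting point, or the value of $\psi$ at a point not evaluated before on either chain. The two chains evaluate $\psi$ at no more than $2b$ points. So the other chain contains such an element with probability at most $(b+1)^3/N$. By a union bound, our chain is clean with conditional probability at least $1/2$.

For a fixed $x$, these events are disjoint over the $Mb$ choices of chain and index. So a table covers $x$ with probability at least $Mb/(4N)$. Hence some collection of $O(\frac{N}{Mb}\log N)=O(b^2\log N)$ tables covers every element. It takes $O(N\log N/b)$ words. ∎

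*Proof of Lemma 7.* Repeat an entry so that $N$ is a power of two, and let $b=\Theta(\zeta\log^2 n)$ be a power of two. If $N\le b$, we scan the list.

Otherwise let $x_1,\dots,x_N$ be the entries. The *left order* sorts the indices $k$ colexicographically by $T[1,x_k-1]$. The *right order* sorts them lexicographically by $T[x_k,n]$. Ties are broken by index.

For each level $e=0,\dots,\log(N/b)$, cut the left order into *slabs* of $b2^e$ indices. Cut each slab into *groups* of $b$ indices that are consecutive in the right order within the slab. Store the last index of each level-0 slab in the left order, and the last index of each group in the right order.

Two binary searches over the stored indices compute the group $f_e(k)$ that contains $k$ at level $e$. Each value of $f_e$ has $b$ preimages, so Lemma 17 lets us list any group. The total space is $O(N\log^2N/b)=O(N/\zeta)$ words.

In a query $(X,Y)$, the indices whose left context ends with $X$ form an interval of the left order. Binary search splits this interval into $O(\log N)$ complete slabs and parts of at most two level-0 slabs. Each of the latter is a single group, which we list. In each complete slab, we list the first group whose last entry $x$ satisfies $T[x,n]\ge_{\rm lex}Y$, if there is one. The answer is among the listed entries, which we test directly. The time is $t'(\zeta\log n)^{O(1)}$. ∎
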